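# A short construction of the Eisenstein maps from Bianchi homology to $K_2$ of ray class fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouturier, Sharifi, Shih and Wang constructed Eisenstein homomorphisms from the first homology of Bianchi spaces to $K_2$ of ray class fields, by specializing cocycles on products of CM elliptic curves. We give a short proof of their main theorem, with the same coefficients and the same maps, that uses no motivic cohomology. The cocycles come from one explicit homotopy in Milnor $K$-theory. Their integrality comes from the fact that an abelian surface has no nontrivial norm-invariant functions.

## 1. Introduction

Let $F\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\mathcal O$. All ideals are nonzero, and $N$ is the absolute norm. Put $\Lambda=\mathbb Z[1/30]$ and $M_\Lambda=M\otimes\Lambda$.

Fix an ideal $\mathcal N$ such that $\mathcal O^\times\to(\mathcal O/\mathcal N)^\times$ is injective. Let $F(\mathcal N)$ be the ray class field and $\mathcal R$ its Artin map. Let $\mathcal O'(\mathcal N)$ be the ring of integers of $F(\mathcal N)$, with $\mathcal N$ inverted if $\mathcal N$ is a prime power.

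### Previous results

For each proper ideal $\mathfrak c$ prime to $\mathcal N$, the main theorem of [LSSW] gives a homomorphism
$$
{}_{\mathfrak c}\Pi:H_1(Y_1(\mathcal N),\Lambda)\longrightarrow K_2(\mathcal O'(\mathcal N))_\Lambda .
$$
It is Eisenstein away from $\mathcal N$, is the specialization of an Eisenstein tuple of cocycles, and satisfies a symmetry relation as $\mathfrak c$ varies. Theorem 1 below states this in a form that determines the maps uniquely.

The proof in [LSSW] is the only one I know. It extends the work of Sharifi and Venkatesh [SV] on modular curves. For later progress in the cyclotomic case, see [X1] and the survey [Sh]. Related modular symbols on elliptic curves are constructed by Suslin reciprocity in [BPPS] and [X2], with rational coefficients or with denominators depending on the level.

### What is new

The theorem is that of [LSSW]; the contribution here is a simpler proof. It replaces each of their four technical steps.

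| Step | In [LSSW] | Here |
|---|---|---|
| Existence of the cocycles | Trace-fixed motivic cohomology of an abelian surface, imported from [SV, §6], and Kato's theta functions | One explicit homotopy, which also produces the theta functions |
| Hecke operators | $\Delta$-module systems and a comparison of several families of operators | Lattices, which treat the cocycles and their specializations together |
| Field of definition and Galois action | An auxiliary conductor, descent, patching over conductors, and push-forwards of cocycles | One rigid model and transport of structure |
| Integrality | Motivic cohomology over Dedekind rings and integrality of theta functions | $\partial^2=0$ and the absence of norm-invariant functions |

No result of [LSSW] or [SV] is used. The inputs are the standard rules for residues and norms in Milnor $K$-theory, the description of $K_2$ of a number ring by tame symbols, and classical facts on elliptic curves and abelian varieties.

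Several ideas are borrowed. Characterizing a cocycle by its residues and by invariance under push-forward is the method of [SV], modelled on Kato's theta functions [K2, §1]. The zero-cycle ${}_{\mathfrak c}e$, its Hecke relations, the chain (5), and the use of push-forwards on a special fibre are from [LSSW]. Lemma 2 is an elementary integral case of the weight decomposition of Beauville and Deninger–Murre [DM]. The manipulations of chains in §3 are in the style of Rost [Ro].

## 2. Definitions and statement

### Chains

A *chain* on a scheme is a finite sum of pairs $(Z,a)$, additive in $a$. Here $Z$ is an integral closed subscheme and $a\in K^M_*(\kappa(Z))_\Lambda$. The boundary $\partial(Z,a)$ is obtained by taking the residues of $a$ at the prime divisors of the normalization of $Z$, followed by norms. Our sign convention is $\partial\{\pi,u_2,\dots,u_n\}=\{\bar u_2,\dots,\bar u_n\}$, for a uniformizer $\pi$ and units $u_i$.

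We use the following standard rules for excellent schemes of finite dimension ([EKM, §49]; see also [K1], [Ro]).

- $\partial^2=0$.
- $\partial(\{u\}z)=-\{u\}\,\partial z$ wherever $u$ is a unit.
- Proper push-forward and smooth pull-back are functorial, commute with $\partial$, and satisfy base change. The push-forward of $(Z,a)$ is given by the norm if $Z$ is generically finite over its image, and is zero otherwise.

For a variety $A$ over a field $k$, put $C_i(A)=\bigoplus_{\dim Z=i}K_i^M(k(Z))_\Lambda$. For a surface, this is the complex of tame symbols and divisors
$$
K_2(k(A))_\Lambda\longrightarrow\bigoplus_{\text{curves }Z}k(Z)^\times_\Lambda\longrightarrow\bigoplus_{\text{closed points}}\Lambda .
$$
We write all these groups additively.

Let $A$ be an abelian variety with an action of $\mathcal O$. A chain $z$ on $A$ is *fixed* if, for some integer $m\ge2$, we have $[\alpha]_*z=z$ for all $\alpha\in\mathcal O$ prime to $m$.

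Pull-back by an $\mathcal O$-linear isogeny $\phi$ in characteristic zero preserves fixed chains. Indeed, if $\alpha$ is prime to $\deg\phi$, then $[\alpha]$ is bijective on $\ker\phi$. The square formed by $\phi$ and $[\alpha]$ is therefore cartesian, and $[\alpha]_*\phi^*=\phi^*[\alpha]_*$.

### Lattices and Hecke operators

Let $G=\mathrm{GL}_2(F)$ act on the right on $F^2$. A *lattice* is a finitely generated $\mathcal O$-submodule $L\subset F^2$ of rank two. A *marking* of $L$ is an element $x\in F^2/L$ with annihilator $\mathcal N$.

The letter $X$ denotes either a lattice $L$ or a marked lattice $(L,x)$, and $\Gamma_X\subset G$ is its stabilizer. In the marked case, the ideals $\mathfrak p,\mathfrak n,\mathfrak c,\mathfrak d$ below are always prime to $\mathcal N$.

Every lattice is a direct sum of two modules of rank one. For every ideal $\mathfrak m$, the map $\mathrm{SL}(L)\to\mathrm{SL}(L/\mathfrak mL)$ is onto, because elementary matrices generate the target and can be lifted. This has two consequences:

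- $\Gamma_L$ is transitive on the markings of $L$.
- For a prime $\mathfrak p$, the group $\Gamma_X$ is transitive on the $N\mathfrak p+1$ lattices $L'\supset L$ with $L'/L\cong\mathcal O/\mathfrak p$.

Let $X'$ be obtained from $X$ by enlarging $L$ to one such $L'$, and let $\mathfrak n^{-1}X$ be obtained by enlarging $L$ to $\mathfrak n^{-1}L$. In both cases a marking is replaced by its image. Note that $\Gamma_{\mathfrak n^{-1}X}=\Gamma_X$.

Suppose we have modules $M(X)$ with compatible pull-back maps $g^*$ for $g\in G$ and $\phi^*$ for enlargements. The Hecke operators on $G$-compatible families of classes $\xi_X\in H^i(\Gamma_X,M(X))$ are
$$
(T_{\mathfrak p}\xi)_X=\operatorname{cor}_{\Gamma_X\cap\Gamma_{X'}}^{\Gamma_X}\phi^*\operatorname{res}\xi_{X'},
\qquad
(S_{\mathfrak n}\xi)_X=\phi^*\xi_{\mathfrak n^{-1}X}.
\tag{1}
$$
They commute with maps of coefficients and with connecting homomorphisms, since restriction and corestriction do.

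The Bianchi space is $Y_1(\mathcal N)=\coprod\Gamma_{L,x}\backslash\mathbb H^3$, with one component for each $G$-orbit of marked lattices. An element of prime order $\ell$ in $G\subset\mathrm{GL}_4(\mathbb Q)$ has $\ell\le5$. The stabilizers of points of $\mathbb H^3$ therefore have orders invertible in $\Lambda$, and
$$
H_1(Y_1(\mathcal N),\Lambda)=\bigoplus(\Gamma_{L,x}^{\rm ab})_\Lambda .
$$
So, for a constant $\Lambda$-module $M$, a family of classes in $H^1(\Gamma_{L,x},M)$ is a homomorphism $H_1(Y_1(\mathcal N),\Lambda)\to M$. On such families, (1) is composition with the usual Hecke operators $T_{\mathfrak p}$ and $S_{\mathfrak n}$ on homology.

### CM curves

Let $E$ be an elliptic curve over a number field $k$, with $F\subset k\subset\mathbb C$ and $E(\mathbb C)=\mathbb C/\mathcal O$. Its endomorphisms are defined over $k$ [Si, II.2.2].

Serre's tensor construction $A_L=L\otimes_{\mathcal O}E$ is an abelian surface over $k$ with $A_L(\mathbb C)=\mathbb C^2/L$. It is functorial in $L$. Thus $\Gamma_L$ acts on $A_L$, and an enlargement of $L$ gives an isogeny $\phi$. A splitting $L=L_1\oplus L_2$ gives $A_L=E_1\times E_2$, a product of two elliptic curves with CM by $\mathcal O$.

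Let $P$ generate $\mathcal N^{-1}/\mathcal O$. We use the main theorem of complex multiplication [Si, II.8.2] in the following form: if $\sigma\in\operatorname{Aut}(\mathbb C/F)$ induces $\mathcal R(\mathfrak n)$ on $F(\mathcal N)$, then
$$
(\mathbb C/\mathcal O,P)^\sigma\cong(\mathbb C/\mathfrak n^{-1},P).
$$
By the hypothesis on $\mathcal N$, these pairs have no nontrivial automorphisms. Taking $\mathfrak n=\mathcal O$, Galois descent therefore gives a model $(E,P)$ over $F(\mathcal N)$. For general $\mathfrak n$, the isomorphism
$$
(\mathfrak n^{-1}\otimes_{\mathcal O}E,\,P)\cong(E,P)^{\mathcal R(\mathfrak n)}
\tag{2}
$$
is unique, hence defined over $F(\mathcal N)$. It is $\mathcal O$-linear because $\mathcal R(\mathfrak n)$ fixes $F$.

Whenever markings occur, we take $k=F(\mathcal N)$ and this model $E$. Since $E[\mathcal N]=\mathcal OP$, every marking is then a $k$-point of $A_L$.

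### The theorem

For an ideal $\mathfrak c$, put
$$
{}_{\mathfrak c}e_L=N\mathfrak c^2\,(0)-A_L[\mathfrak c]\in C_0(A_L).
$$

**Theorem 1** (Lecouturier–Sharifi–Shih–Wang).

**(a)** *For any $E/k$ as above and any lattice $L$, there is a fixed $\eta\in C_1(A_L)$ with $\partial\eta={}_{\mathfrak c}e_L$. For each $\gamma\in\Gamma_L$, there is a unique fixed ${}_{\mathfrak c}\Theta_L(\gamma)\in K_2(k(A_L))_\Lambda$ with*
$$
\partial\,{}_{\mathfrak c}\Theta_L(\gamma)=\gamma^*\eta-\eta .
$$
*This defines a cocycle with values in the fixed part of $K_2(k(A_L))_\Lambda$. Its class is independent of $\eta$. For every prime $\mathfrak p$, the family of classes satisfies*
$$
T_{\mathfrak p}\,{}_{\mathfrak c}\Theta=(N\mathfrak p+S_{\mathfrak p})\,{}_{\mathfrak c}\Theta .
$$

**(b)** *Let $\mathfrak c$ be prime to $\mathcal N$, and let $x$ be a marking of $L$. One can choose $\eta$ supported on curves that miss $x$. Evaluation at $x$ then gives a homomorphism*
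$$
\Gamma_{L,x}\to K_2(F(\mathcal N))_\Lambda,\qquad\gamma\mapsto{}_{\mathfrak c}\Theta_L(\gamma)(x),
$$
*independent of this choice. Together these define a homomorphism ${}_{\mathfrak c}\Pi$ on $H_1(Y_1(\mathcal N),\Lambda)$.*

**(c)** *For primes $\mathfrak p\nmid\mathcal N$ and ideals $\mathfrak n,\mathfrak c,\mathfrak d$ prime to $\mathcal N$,*
$$
{}_{\mathfrak c}\Pi\circ(T_{\mathfrak p}-N\mathfrak p-S_{\mathfrak p})=0,
\qquad
{}_{\mathfrak c}\Pi\circ S_{\mathfrak n}=\mathcal R(\mathfrak n)\circ{}_{\mathfrak c}\Pi,
$$
$$
(N\mathfrak d^2-\mathcal R(\mathfrak d))\circ{}_{\mathfrak c}\Pi=(N\mathfrak c^2-\mathcal R(\mathfrak c))\circ{}_{\mathfrak d}\Pi .
$$

**(d)** *The map ${}_{\mathfrak c}\Pi$ takes values in $K_2(\mathcal O'(\mathcal N))_\Lambda$.*

## 3. Lifting and evaluating chains

**Lemma 2.** *Let $A$ be a product of $d$ elliptic curves over $k$. The endomorphism $[n]_*$ of the homology of $C_\bullet(A)$ is a polynomial in $n\in\mathbb Z$ of degree at most $2d$.*

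*Proof.* The map $[n]$ is the composite of the multiplications by $n$ on the $d$ factors. So write $A=B\times Y$ with $B$ an elliptic curve. It suffices to show that the third differences of $n\mapsto([n]\times1)_*$ vanish on homology.

Let $\wp$ be a Weierstrass $x$-coordinate on $B$. On $B\times B$, with coordinates $(s,t)$, let $D_b$ be the graph $t=bs$. The function $\wp(t-bs)-\wp(s)$ has divisor $D_{b+1}-2D_b+D_{b-1}-2\{s=0\}$. Hence
$$
f=\frac{\wp(t-(n+2)s)-\wp(s)}{\wp(t-(n+1)s)-\wp(s)}
$$
has divisor
$$
\sum_b\mu_bD_b:=D_{n+3}-3D_{n+2}+3D_{n+1}-D_n .
$$

Define $p,q:B\times B\times Y\to A$ by $p(s,t,y)=(s,y)$ and $q(s,t,y)=(t,y)$. Let $i_b(s,y)=(s,bs,y)$, a section of $p$. The divisor of $f$ is a sum of sections of $p$, so $f$ is a unit at the generic point of every fibre. Thus $\{f\}\,p^*z$ is defined for every chain $z$ on $A$. We claim that
$$
\partial(\{f\}\,p^*z)=\sum_b\mu_b\,i_{b*}z-\{f\}\,p^*\partial z .
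\tag{3}
$$

Take $z=(Z,a)$. The codimension-one points of $p^{-1}Z$ are of two kinds.

- The first are the closed points of the generic fibre $B_{k(Z)}$. There $a$ is constant, so the residue is $\operatorname{ord}(f)\,a$. These points give the sum in (3).
- The others are the generic points of $p^{-1}Z'$, with $Z'\subset Z$ of codimension one. There $f$ is a unit, so these points give $-\{f\}\,\partial p^*z=-\{f\}\,p^*\partial z$.

This proves (3). Now apply $q_*$. Since $q\circ i_b=[b]\times1$, the map $z\mapsto q_*(\{f\}\,p^*z)$ is a null-homotopy of $\sum_b\mu_b([b]\times1)_*$. ∎

**Proposition 3.** *Let $A$ be a product of $d\in\{1,2\}$ elliptic curves over $k$ with CM by $\mathcal O$. Let $z\in C_{d-1}(A)$ be a fixed cycle, of degree zero if $d=1$. Then $z=\partial w$ for a unique fixed $w\in C_d(A)$.*

*Proof.* For any $m\geq 2$, the vectors $(1,n,n^2,n^3,n^4)$, with $n>0$ prime to $m$, span $\Lambda^5$. Indeed, modulo each prime $\ell\ge7$ these $n$ take at least five distinct values, and Vandermonde's determinant applies. So there are finitely many $\lambda_n\in\Lambda$, indexed by such $n$, with
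$$
\sum\lambda_n=1,\qquad\sum\lambda_nn^i=0\quad(1\le i\le4).
\tag{4}
$$
Put $\tau=\sum\lambda_n[n]_*$. By Lemma 2, $\tau$ acts on homology as $[0]_*$.

The map $[0]_*$ kills $C_i(A)$ for $i>0$, and it kills zero-cycles of degree zero. Hence $\tau z$ is a boundary. Since $C_{d+1}(A)=0$, the operator $\tau$ also kills every cycle in $C_d(A)$.

For uniqueness, let $w\in C_d(A)$ be a fixed cycle. Choosing $m$ as in the definition of "fixed" for $w$ gives $w=\tau w=0$.

For existence, choose such an $m$ for $z$. Then $z=\tau z=\partial w_0$ for some $w_0$. Put $w=\tau w_0$, so that $\partial w=z$. For $\alpha$ prime to $m$, the chain $([\alpha]_*-1)w_0$ is a cycle. Therefore $([\alpha]_*-1)w=\tau([\alpha]_*-1)w_0=0$. ∎

Next we define evaluation. Let $R$ be an excellent regular local ring with maximal ideal $\mathfrak m$ and fraction field $Q$. Call $w\in K_2(Q)_\Lambda$ *unramified on $R$* if its residue at every prime of height one is zero. For such $w$ and for $f\in\mathfrak m\smallsetminus\mathfrak m^2$, put
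$$
w|_f=\partial_{(f)}(\{f\}\,w)\in K_2(\operatorname{Frac}(R/f))_\Lambda .
$$

**Lemma 4.** *The element $w|_f$ depends only on the ideal $(f)$ and is unramified on $R/f$. If $\dim R=2$ and $\mathfrak m=(f,g)$, then $w|_f|_g\in K_2(R/\mathfrak m)_\Lambda$ is independent of $f$ and $g$.*

*Proof.* For a unit $u$ we have $\partial(\{u\}w)=0$, which gives the first claim. The chain $\partial(\{f\}w)$ has the single component $w|_f$, so $\partial^2=0$ gives the second.

In dimension two, $\partial(\{f,g\}w)$ has the two components $\{g\}\,w|_f$ and $-\{f\}\,w|_g$. So $\partial^2=0$ gives $w|_f|_g=w|_g|_f$. By the first claim, the left side is unchanged when $g$ is changed, and the right side is unchanged when $f$ is changed. By the exchange lemma in $\mathfrak m/\mathfrak m^2$, any two unordered pairs of generators of $\mathfrak m$ are connected by such changes. ∎

When $R$ is the local ring of a smooth surface at a point $x$, we write $w(x)=w|_f|_g$. On symbols of units this is ordinary evaluation. It commutes with étale pull-back, because local parameters pull back to local parameters.

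## 4. Proof of (a), (b) and (c)

**The chain $\eta$.** Choose a splitting $A_L=E_1\times E_2$. By Proposition 3 with $d=1$, there is a fixed $\theta_i\in k(E_i)^\times_\Lambda$ with divisor $N\mathfrak c\,(0)-E_i[\mathfrak c]$. Put
$$
\eta=(E_1\times E_2[\mathfrak c],\ \theta_1)+N\mathfrak c\cdot(0\times E_2,\ \theta_2).
\tag{5}
$$
This chain is fixed, by base change, because any $\alpha$ prime to $\mathfrak c$ is an automorphism of $E_2[\mathfrak c]$. Its boundary is
$$
N\mathfrak c\,(0\times E_2[\mathfrak c])-A_L[\mathfrak c]+N\mathfrak c^2(0)-N\mathfrak c\,(0\times E_2[\mathfrak c])={}_{\mathfrak c}e_L .
$$
Its support lies in
$$
\Sigma=(E_1[\mathfrak c]\times E_2)\cup(E_1\times E_2[\mathfrak c]).
$$

Given a marking $x$, choose the splitting so that both coordinates $x_1,x_2$ have annihilator $\mathcal N$. This is possible because $\Gamma_L$ is transitive on markings. As $\mathfrak c$ is prime to $\mathcal N\neq\mathcal O$, we then have $x\notin\Sigma$.

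**The cocycles.** For $X=L$, let $M_1(X)$ be the group of fixed chains in $C_1(A_L)$. For $X=(L,x)$, let it be the subgroup of those supported on curves missing $x$. In both cases put
$$
M_2(X)=\{w\in C_2(A_L)\text{ fixed}:\partial w\in M_1(X)\},\qquad M_0(X)=\partial M_1(X).
$$
Proposition 3 with $d=2$ gives an exact sequence of $\Gamma_X$-modules
$$
0\to M_2(X)\to M_1(X)\to M_0(X)\to0,
$$
compatible with all the pull-backs $g^*$ and $\phi^*$.

By (5), ${}_{\mathfrak c}e_L$ lies in $M_0(X)$, and it is $\Gamma_X$-invariant. Its image under the connecting homomorphism is a class
$$
{}_{\mathfrak c}\Theta_X\in H^1(\Gamma_X,M_2(X)).
$$
For any $\eta\in M_1(X)$ with boundary ${}_{\mathfrak c}e_L$, this class is represented by the cocycle in (a), restricted to $\Gamma_X$.

For $X=(L,x)$, Lemma 4 gives an evaluation map $M_2(X)\to K_2(k)_\Lambda$. It is compatible with all $g^*$ and $\phi^*$, since these come from étale maps that preserve the markings. Applying it to ${}_{\mathfrak c}\Theta_X$ gives a $G$-compatible family
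$$
{}_{\mathfrak c}\Pi_X\in H^1(\Gamma_X,K_2(k)_\Lambda)=\operatorname{Hom}(\Gamma_X,K_2(k)_\Lambda).
$$
This proves (b), and all of (a) except the Hecke relation.

**The Hecke relations.** View a zero-cycle supported on the torsion of $A_L$ as an $L$-periodic function on $F^2$. The pull-backs $\phi^*$ do not change this function, and
$$
{}_{\mathfrak c}e_L=N\mathfrak c^2\,\mathbf 1_L-\mathbf 1_{\mathfrak c^{-1}L}.
$$
By (1), $(T_{\mathfrak p}\,{}_{\mathfrak c}e)_X$ is the sum of ${}_{\mathfrak c}e_{L'}$ over all $N\mathfrak p+1$ lattices $L'$.

Each nonzero point of the plane $\mathfrak p^{-1}L/L$ lies on exactly one line, so
$$
\sum_{L'}\mathbf 1_{L'}=N\mathfrak p\,\mathbf 1_L+\mathbf 1_{\mathfrak p^{-1}L}.
$$
Applying this to $L$ and to $\mathfrak c^{-1}L$ gives
$$
T_{\mathfrak p}\,{}_{\mathfrak c}e=(N\mathfrak p+S_{\mathfrak p})\,{}_{\mathfrak c}e .
\tag{6}
$$
We also have
$$
(N\mathfrak d^2-S_{\mathfrak d})\,{}_{\mathfrak c}e=(N\mathfrak c^2-S_{\mathfrak c})\,{}_{\mathfrak d}e,
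\tag{7}
$$
because both sides equal
$$
N(\mathfrak{cd})^2\,\mathbf 1_L-N\mathfrak d^2\,\mathbf 1_{\mathfrak c^{-1}L}-N\mathfrak c^2\,\mathbf 1_{\mathfrak d^{-1}L}+\mathbf 1_{(\mathfrak{cd})^{-1}L}.
$$

The Hecke operators commute with the connecting homomorphism and with evaluation. So (6) and (7) hold with $\Theta$ or $\Pi$ in place of $e$. This completes (a) and gives the first identity of (c). It also reduces the third identity of (c) to the second.

**The Galois action.** Let $X=(L,x)$ and $\sigma=\mathcal R(\mathfrak n)$. Tensoring (2) with $L$ gives an $\mathcal O$-linear $k$-isomorphism
$$
A_{\mathfrak n^{-1}L}\cong A_L^\sigma .
$$
It carries each $\gamma\in\Gamma_X$ to $\gamma^\sigma$. It carries the marking to $x^\sigma$, because $A_L[\mathcal N]=L\otimes_{\mathcal O}\mathcal OP$.

We may therefore compute ${}_{\mathfrak c}\Pi_{\mathfrak n^{-1}X}$ on $A_L^\sigma$ with the chain $\eta^\sigma$. By uniqueness, the resulting cocycle is $\gamma\mapsto{}_{\mathfrak c}\Theta_L(\gamma)^\sigma$. Its value at $x^\sigma$ is $\sigma({}_{\mathfrak c}\Pi_X(\gamma))$. Thus ${}_{\mathfrak c}\Pi\circ S_{\mathfrak n}=\sigma\circ{}_{\mathfrak c}\Pi$, which completes (c). ∎

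## 5. Proof of (d)

**Lemma 5.** *Let $B$ be an abelian surface over any field $\kappa$, and let $u\in\kappa(B)^\times_\Lambda$. If $[n]_*u=u$ for all $n>0$ prime to some $m\ge2$, then $u=0$.*

*Proof.* Let $D=\operatorname{div}u$, and take $n>1$ prime to $m$. Since $[n]_*D=D$, every component of $D$ is the image under $[n]$ of a component of $D$. So $[n]$ permutes the finitely many components. After replacing $n$ by a power, it maps each component $Z$ onto itself.

For a symmetric ample line bundle $\mathcal L$, we have
$$
([n]_*Z)\cdot\mathcal L=Z\cdot[n]^*\mathcal L=n^2\,Z\cdot\mathcal L .
$$
Hence $[n]_*Z=n^2Z$. It follows that $D=n^2D$, so $D=0$.

Thus $u\in\kappa^\times_\Lambda$, and $u=[n]_*u=n^4u$ for all $n>0$ prime to $m$. By (4), $u=\sum\lambda_nn^4u=0$. ∎

The group $K_2(\mathcal O'(\mathcal N))$ is the subgroup of $K_2(k)$ on which the tame symbols at all primes of $\mathcal O'(\mathcal N)$ vanish [We, V.6.8]. Fix such a prime $v$. By the definition of $\mathcal O'(\mathcal N)$, some prime $\mathfrak l\mid\mathcal N$ of $\mathcal O$ does not lie below $v$.

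Let $\gamma\in\Gamma_{L,x}$. Let $w={}_{\mathfrak c}\Theta_L(\gamma)$, formed from the chain (5) for the splitting chosen for $x$. We must show that $\partial_v(w(x))=0$.

**Passing to good reduction.** The Galois extension $k(E[12])/k$ has degree dividing $|\mathrm{GL}_2(\mathbb Z/12)|=2^93^2$. Passing to it multiplies the tame symbol by a ramification index, which is a unit in $\Lambda$. So we may replace $k$ by this field and $v$ by a prime above it.

A CM elliptic curve has potentially good reduction. Such a curve has good reduction at $v$ if its $r$-torsion is rational for some $r\ge3$ prime to $v$ [ST, Theorem 6, and Corollary 3 to Theorem 2]. Take $r=3$ or $4$. Then $E$, and hence each isogenous curve $E_i$, has good reduction at $v$.

So $A_L$ extends to an abelian scheme $\mathcal A=\mathcal E_1\times\mathcal E_2$ over the valuation ring $V$ of $v$, and all its endomorphisms extend. Let $\bar x$ be the reduction of $x$, and put $R=\mathcal O_{\mathcal A,\bar x}$.

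We show that $w$ is unramified on $R$. A prime of height one in $R$ corresponds either to the special fibre or to a curve in $A_L$ whose closure contains $\bar x$.

**The special fibre.** Let $u$ be the residue of $w$ along the special fibre $\bar A$. Push-forward commutes with $\partial$, and $\bar A$ is the only prime divisor of $\mathcal A$ that $[n]$ maps onto $\bar A$. Since $w$ is fixed, $[n]_*u=u$ for all $n>0$ prime to some $m$. Lemma 5 gives $u=0$.

**Curves in the generic fibre.** The chain $\partial w=\gamma^*\eta-\eta$ is supported on $\Sigma\cup\gamma^{-1}(\Sigma)$. Since $\gamma$ fixes $\bar x$, it suffices to show that the closure of $\Sigma$ misses $\bar x$. For this it is enough that $\mathfrak c\bar x_i\ne0$ for $i=1,2$.

The module $\mathfrak cx_i=\mathcal Ox_i\cong\mathcal O/\mathcal N$ contains a nonzero point killed by $\mathfrak l$. Choose $\alpha\in\mathfrak l$ that is a unit at $v$. Then $[\alpha]$ is étale on $\mathcal E_i$, because it acts on the Lie algebra by $\alpha$. Reduction is therefore injective on its kernel, so our point has nonzero reduction. Hence $\mathfrak c\bar x_i\neq0$.

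**Conclusion.** The section $x$ of the smooth $V$-scheme $\mathcal A$ is cut out in $R$ by two members $f,g$ of a regular system of parameters. They are also local parameters of $A_L$ at $x$. By two applications of Lemma 4, $w(x)=w|_f|_g$ is unramified on $R/(f,g)=V$. This says that $\partial_v(w(x))=0$, and Theorem 1 is proved. ∎

## 6. The maps are those of [LSSW]

This comparison is not used in the proof.

The tuple of cocycles in [LSSW, §3.4] is characterized by the condition in Theorem 1(a), for a particular $\eta$. There $k=F(\mathfrak f)$ for an auxiliary conductor $\mathfrak f$, and $L$ runs over the lattices $\mathfrak a_r\oplus\mathfrak a_s$, where the $\mathfrak a_r$ represent the ideal classes. By uniqueness, their cocycles are instances of ours. On unmarked lattices they write $[\mathfrak n]^*$ for our $S_{\mathfrak n}$.

To define ${}_{\mathfrak c}\Pi$, they take $L=\mathfrak a_r\oplus\mathcal O$ and a marking $x=(0,P)$. Their congruence subgroup is $\mathcal O^\times\times\Gamma_{L,x}$, which gives the same quotient of $\mathbb H^3$. Their pull-back to $x$ is our evaluation, since $K_2$ of the local ring at $x$ is generated by symbols of units.

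Over $F(\mathcal N\mathfrak f)$, their elliptic curve has rational $\mathcal N$-torsion, so by rigidity it is isomorphic to ours. Hence our ${}_{\mathfrak c}\Pi$ agrees with their specialization in $K_2(F(\mathcal N\mathfrak f))_\Lambda$ for every $\mathfrak f$. This is the property that defines their map in [LSSW, §4.1].
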